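\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{The multiplier in the strong Chinburg conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong Chinburg conjecture asks for an integer polynomial in $2k$ variables whose Mahler measure is some nonzero rational multiple of $L'(\chi_{-f},1-2k)$. We show that the multiplier can be prescribed. For every $k$ exceeding an absolute constant and all but finitely many even conductors $f$, there is $P\in\Z[x_1,\ldots,x_{2k}]$ with
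\[
m(P)=|L'(\chi_{-f},1-2k)|.
\]
For odd $f$ the same holds with a power of two not exceeding $16k$ as multiplier. For every $k\ge8$ and every $f$, the multiplier can be bounded by a polynomial in $f$ whose degree is independent of $k$.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Mahler measure $m(R)$ of a nonzero rational function $R$ in $d$ variables is the mean of $\log|R|$ on the torus $|x_1|=\cdots=|x_d|=1$. Let $\chi=\chi_{-f}$ be the quadratic character of a negative fundamental discriminant $-f$. After Smyth \cite{Smyth} found that $m(1+x_1+x_2)=L'(\chi_{-3},-1)$, Chinburg \cite{Chinburg} asked for identities
\begin{equation}\label{chinburg}
m(P)=r\,|L'(\chi_{-f},1-2k)|,\qquad r\in\Q_{>0},
\end{equation}
for all $f$ and all $k\ge1$. His weak conjecture allows $P\in\Q(x_1,\ldots,x_{2k})^\times$, and the strong one requires $P\in\Z[x_1,\ldots,x_{2k}]$. We call $r$ the \emph{multiplier}.

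Individual conductors were treated by Ray \cite{Ray} and by Boyd and Rodriguez-Villegas \cite{BRV}, and families in many variables by Lal\'in \cite{Lalin}. Guo and Tao proved the weak conjecture \cite{GT1}, and then the strong conjecture for $k\ge2$ \cite{GT2}. Neither of these two theorems bounds the multiplier. In \cite{GT2} it is the common denominator of a positive combination whose existence comes from a Hahn--Banach argument. Our result specifies $r$ in advance.

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ with the following property. Let $k\ge8$, let $q\ge1$ be odd, and let $2^\nu$ be the largest power of two not exceeding $16k$. There is $c=c(k,q)>0$ such that \eqref{chinburg} holds for some $P\in\Z[x_1,\ldots,x_{2k}]$ whenever
\[
r\ge c\,f^{\kappa-2k}\qquad\text{and}\qquad
r\in\begin{cases}q^{-1}\Z,&f\text{ even},\\ 2^\nu q^{-1}\Z,&f\text{ odd}.\end{cases}
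\]
\end{theorem}

When $2k>\kappa$ the lower bound tends to zero as $f$ grows, and we obtain the following.

\begin{corollary}
Let $k\ge8$ and $2k>\kappa$. Then \eqref{chinburg} has a solution $P\in\Z[x_1,\ldots,x_{2k}]$
\begin{enumerate}
\item with $r=1$, for all but finitely many even $f$;
\item with $r=2^\nu\le16k$, for all but finitely many odd $f$;
\item with an integer $r$ depending only on $k$, for every $f$.
\end{enumerate}
\end{corollary}

One would like $r=1$ for every $k\ge1$ and all large $f$, and we do not prove this. We have not computed $\kappa$, the argument does not cover $k<8$, and for odd $f$ we cannot remove the power of two.

The proof uses the hyperbolic function formalism of \cite{GT2}. From that paper we also take the basic families of polynomials, the cotangent basis, and the reversal of a residue by means of adjacent intervals. We add three ingredients.

First, a Euclidean algorithm expands functions with simple poles in products of two hyperbolic tangents. After averaging, the coefficients have an explicit main term and a power-saving error. This replaces the uniqueness theorem for positive functionals in \cite{GT2}. Second, these expansions only reach a sublattice, whose index we do not control. We pass to the full lattice at polynomial cost by isolating one Galois conjugate and one branch of a root, refining the sign domination of \cite[Section 2]{GT1}. Third, all error terms are dominated by values of weight at most $8$, which makes $\kappa$ independent of $k$.

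Section~\ref{s2} sets up the formalism. The three ingredients occupy Sections~\ref{s3}--\ref{s5}, and Theorem~\ref{main} is proved at the end of Section~\ref{s5}.

\section{Mahler measures and hyperbolic functions}\label{s2}

Fix $k\ge8$. Let $\CC\subset[0,\infty)$ be the additive monoid of measures of nonzero polynomials in $\Z[x_1,\ldots,x_{2k}]$, and write $x\preceq y$ if $y-x\in\CC$. Implied constants may depend on $k$ and $q$. For $A\ge2$, the symbol $\poly(A)$ denotes a quantity $O(A^C)$ with $C$ \emph{absolute}.

Put $T_a=\tanh(au)$, $S_a=\sech(au)$, $C_a=\coth(au)$, $T=T_1$, $S=S_1$, and
\[
B^+_{x,c}=\frac{\cosh(xu)}{\cosh(cu)},\qquad B^-_{x,c}=\frac{\sinh(xu)}{\cosh(cu)},\qquad H_{a,b}=C_bT_{ab}-1.
\]
The addition formulas give
\begin{equation}\label{add}
C_b(T_a-T_{a-b})=1-T_aT_{a-b},\qquad SB^\pm_{x,c}=B^\pm_{x-1,c}+TB^\mp_{x-1,c}.
\end{equation}
For an even function $\Phi$ let $\br\Phi=-\frac12\int\Phi(u)\,du$, taken along the real line indented above $0$. Then, for $\lambda>0$,
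\begin{equation}\label{scale}
\br{R(\lambda u)/u^p}=\lambda^{p-1}\br{R/u^p},\qquad \br{R'/u^p}=p\br{R/u^{p+1}}.
\end{equation}

A \emph{block} is a function $S_a$, counted as one variable, or a \emph{pair} $(T_a-T_b)/((a-b)u)$, counted as two. Here the \emph{exponents} $a>b\ge0$ are integers. Write $\E$ for the mean over a torus. By the beta integrals in \cite[Lemma 2.1]{GT2}, these two functions equal $\E\,e^{2iut/\pi}$ for
\[
t=a\log\left|\frac{1-x}{1+x}\right|
\quad\text{and}\quad
t=\log\left|\frac{(1-y)^a(1+z)^b}{(1-z)^a(1+y)^b}\right|,
\]
respectively. Likewise $H_{a,b}$, for positive integers $a,b$, is the sum of $\E\,e^{2iut/\pi}$ over $t=ab\log|(1-\zeta x)/(1-x)|$ with $\zeta^a=1\ne\zeta$. To a product $X$ of blocks we attach the sum $t$ of the corresponding logarithms in independent variables.

\begin{lemma}\label{measures}
Let $X$ be a product of blocks in $d$ variables, containing a pair.
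\begin{enumerate}
\item[(i)] If $d\le2k-1$, then $\br{X/u^2}=\E|t|\in\CC$. If $d\le2k-2$, then $\br{H_{a,b}X/u^2}\in\CC$.
\item[(ii)] If $d\le 2k$, then $\br{C_1X/u}=\E\log|1-e^{2t}|\in\CC$.
\item[(iii)] If $c>0$, $|\xi|=1$ and $\re\xi=\sin(\pi\theta/2)$ with $|\theta|\le1$, then
\[
\E\log\left|\frac{1+\xi e^{t/c}}{1-\xi e^{t/c}}\right|=-\br{B^-_{\theta c,c}X/u}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\br{X/u^2}=\int_0^\infty(1-X)u^{-2}du=\E|t|$. If $t=\log|U/V|$ with $U,V$ products of binomials, this is $2m(U+yV)$ by Jensen's formula. With $H_{a,b}$ present, take the product over $\zeta$. For (ii), insert $C_1/u=u^{-2}+\sum_{n\ge1}2/(u^2+\pi^2n^2)$ to get $\E(|t|-\sum_ne^{-2n|t|}/n)$. Here $\E t=0$, and $e^{2t}$ is a rational function over $\Q$ whose denominator has measure zero. Part (iii) follows from the cosine transform
\[
\int_0^\infty\cos\frac{2tu}\pi\,\frac{\sinh(\theta u)}{u\cosh u}\,du
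=\frac12\log\frac{\cosh t+\sin(\pi\theta/2)}{\cosh t-\sin(\pi\theta/2)}.\qedhere
\]
\end{proof}

Note that $\E|t|$ is at most a constant times the sum of the exponents. We compare all numbers with $\ee=\br{T^2/u^4}\in\CC$, which is positive. Write $x=O_\CC(B)$ if $\pm x\preceq N\ee$ for an integer $N\ll B$. Define the \emph{defect}
\[
\df(x)=\min\{x/\ee-N:\ N\in\Z,\ N\ee\preceq x\}\in[0,\infty].
\]
It is subadditive, and $x=O_\CC(B)$ implies $\df(\pm x)\ll B$. If $\df(-x)$ is finite, then $x\preceq N\ee$ with $N=x/\ee+\df(-x)$. Finally,
\begin{equation}\label{criterion}
x\in\CC\quad\Longleftrightarrow\quad\df(x)\le x/\ee.
\end{equation}

A function $R$ has \emph{height at most $A$} if it is bounded on the real line and
\[
R(u)=\frac{N(e^{u/D})}{n\prod_{i=1}^h\cosh(c_iu/D)},\qquad N\in\Z[z,z^{-1}],
\]
where the positive integers $D,n,c_i$ and the sum of the absolute values of the coefficients of $N$ are at most $A$. The number $h$ will be absolutely bounded, except in Lemma~\ref{descent}. A rational number has height at most $A$ if its numerator and denominator do not exceed $A$ in absolute value. A \emph{basic value} of weight $w\ge4$ and height at most $A$ is a number $\pm n^{-1}\br{B/u^w}$, where $B$ is the function $B^\pm_{x,c}$ of parity $(-1)^w$, and $0\le x\le c\le A$ and $1\le n\le A$ are integers.

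\begin{lemma}\label{expand}
Let $R$ have height at most $A$, parity $(-1)^p$ with $p\ge4$, and poles of order at most $o$. Then $R=\sum_{i<o}G_i^{(i)}$, where, for a positive integer $n'\le\poly(A)$, each $n'G_i$ is a signed sum of $\poly(A)$ functions $B^\pm_{x,c}(u/D)$ with integers $0\le x\le c$ and $D\le c\le\poly(A)$. Hence $\br{R/u^p}$ is a sum of $\poly(A)$ basic values of height $\poly(A)$ and weights in $[p,p+o-1]$.
\end{lemma}

\begin{proof}
Expand $R=\sum_{j\ge0}r(j)z^j$ with $z=e^{-u/D}$. The poles are roots of unity whose orders are multiples of $4$ dividing $L=4\prod c_i$. For $j\ge1$ we therefore have $r(j)=\sum_{i<o}r_i(j)j^i$, where each $r_i$ is a combination of $j$th powers of these roots. The integers $nr(j)$ are $\poly(A)$ for $j\le oL$. By interpolation in each class modulo $L$, the values of the $r_i$ are rational, with size and common denominator $\poly(A)$.

Averaging over translations splits $r_i$ into parts satisfying $r(j+2c)=-r(j)$ with $c\le L$. We may multiply $c$ by an odd integer to get $c\ge D$. Such a part has generating function $\sum_{j=1}^{2c}r(j)e^{(c-j)u/D}/(2\cosh(cu/D))$, and multiplication by $j$ corresponds to $-D\,d/du$. Now take even or odd parts and use \eqref{scale}.
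\end{proof}

\section{A Euclidean algorithm for principal parts}\label{s3}

Let $a,b$ be integers with $b$ odd, so that $C_b$ is regular at the zeros of $\cosh(au)$. Let $E^+_{a,b}$ be the bounded even rational function of $e^u$, vanishing at $u=0$, which has the principal parts of $C_bT_a$ at those zeros and no other poles. For even $a$, define the odd function $E^-_{a,b}$ in the same way from $C_bS_a$. These functions are odd and $2a$-periodic in $b$, and they vanish for $a=0$. Moreover $E^\pm_{-a,b}=\mp E^\pm_{a,b}$. Comparing principal parts gives
\begin{align}
E^+_{a,b}-E^+_{a-b,b}&=-T_aT_{a-b},\label{stepE}\\
E^-_{a,b}-E^-_{a-2b,b}&=C_b(S_a-S_{a-2b})=-T_aS_{a-2b}-S_aT_{a-2b}.\label{stepO}
\end{align}

\begin{lemma}\label{span}
Let $a>0$ be even and fix a sign. Let $E_i$ run over the functions $E^\pm_{a/d,b}$, where $d\mid a$ is odd and $0<b<2a$ is prime to $a$. Each $E_i$ is a combination of the $B^\pm_{x,a}$, for even $0\le x\le a$, with integer coefficients of size $\poly(a)$. Conversely, if $G=\sum_xg_xB^\pm_{x,a}$ with $g_x\in\Q$, then
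\[
G-G(0)=\sum_it_iE_i,\qquad t_i\in\Q,\qquad\sum|t_i|\le\poly(a)\sum|g_x|.
\]
\end{lemma}

\begin{proof}
Put $z=e^{-2u}$. When $z^a=-1$ we have $C_b=\sum_{j=1}^{a-1}z^{bj}$. Thus $E^\pm_{a,b}$ has the principal parts of a sum of $a-1$ terms $\pm2z^j/(1+z^a)$ with $0\le j\le a$. Take even or odd parts, and note that $\cosh(au)/\cosh(au/d)\in\Z[z^{\pm1}]$. This proves the first assertion.

The function $G-G(0)$ is determined by its residues at $u=\pi im/2a$ with $m$ odd. Multiply these by $ia$ in the even case and by $a\sin(\pi m/2)$ in the odd case. The result is an odd function of $m$ modulo $2a$, bounded by $\sum|g_x|$. For $E^\pm_{a/d,b}$ it is $\pm d\cot(\pi bm/2a)\mathbf 1_{d\mid m}$. By M\"obius inversion in $d$ we can treat each class $\gcd(m,a)=d$ separately. There we must invert convolution with $\cot(\pi b/l)$ on the odd functions on $(\Z/l\Z)^\times$, where $l=2a/d$. The eigenvalues are $(2l/\pi)L(1,\psi)$, with $\psi$ odd modulo $l$. The classical bound $|L(1,\psi)|\gg1/l$ \cite[Chapter 11]{MV} finishes the proof.
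\end{proof}

We shall often use this lemma by \emph{rounding}. Given positive integers $Q_i$, round $t_i$ toward zero to a multiple $n_iQ_i$. The remainder $G-G(0)-\sum n_iQ_iE_i$ then has coefficients of size $\poly(a)\max Q_i$, however large $G$ is.

For $y,v>0$ and an even function $G$ with simple poles, put
\[
\varphi_y(v)=\frac\pi2\sum_{m\text{ odd}}\frac{\mu(m)}m\Bigl(\frac\pi{2my}-v\Bigr)_+,\qquad
\psi_G=\sum_{y>0}i\Res_{u=iy}G\cdot\varphi_y.
\]
Both sums are finite for each $v$, and $\psi_{G(\lambda\,\cdot)}(v)=\psi_G(v/\lambda)$.

\begin{lemma}\label{kernel}
Let $E=E^+_{a,b}$ with $a>0$, and let $p$ be a power of two. There is an integer-valued function $K$ on $(0,a]^2$, constant on the cells of the grid $p^{-1}\Z^2$, such that
\[
pE=-\iint K(s,t)\,\partial_sT_s\,\partial_tT_t\,ds\,dt,\qquad
\frac{K(s,t)}p=\psi_E(v)+O\Bigl(\frac{a^2}{v^2\sqrt p}\Bigr).
\]
Here $v=\max(s,t)$, and the estimate holds inside every cell.
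\end{lemma}

\begin{proof}
Put $x=b/a$ and $E_x(u)=E(u/a)$. By scaling it suffices to treat $E_x$, with $K$ on $(0,1]^2$. We use a variant of the continued fraction argument for Dedekind sums and modular symbols (cf.\ \cite{Manin}).

A \emph{state} consists of two linear polynomials $\alpha,\beta\in\Z[x]$, a sign $\eps$, and integers $0\le y\le l$ such that
\[
\beta=\eps l(x-c),\qquad l\alpha+y\beta=1
\]
for some $c\in\Q$. The initial states have $\alpha=1$ and $\beta=x-c$ with $c\in2\Z$. The others are generated by the rule
\[
\alpha'=\pm(\alpha-r\beta),\quad\beta'=\beta-2n\alpha',\quad\eps'=\pm\eps,\quad y'=y+rl,\quad l'=2ny'\pm l,
\]
where $r,n\ge1$. In every state the constant term of $\alpha$ is odd, that of $\beta$ is even, and $c$ has even numerator and exact denominator $l$. Call such a fraction a \emph{cusp}.

Say that $x$ is \emph{admissible} for a state if $0<\beta(x)<2\alpha(x)$. Admissibility for a successor implies $|\alpha-r\beta|<\beta/2$, and hence admissibility for its predecessor. A fraction $x$ with odd numerator is admissible for exactly one initial state. From each state for which it is admissible, it passes to exactly one successor, unless $\alpha(x)=r\beta(x)$ for some $r$. Ties are excluded by parity. Since $\alpha(x)$ decreases, these states form a single finite chain. By \eqref{stepE} and periodicity,
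\begin{equation}\label{chain}
E_x=-\sum_{\text{states}}\eps\sum_{\substack{i\ge0\\0<\beta<2(\alpha-i\beta)}}T_{\alpha-i\beta}\,T_{\alpha-(i+1)\beta}.
\end{equation}

We claim that each pair $(c,\eps)$, with $c$ a cusp, occurs in exactly one state. Along a chain $l$ increases strictly, except possibly at the first step, and in that case $\eps$ changes. All states with given $(c,\eps)$ lie in the chain of any $x$ close to $c$ on the side $\eps$. This proves uniqueness.

For existence let $c$ have denominator $l_0$, take such an $x$, and consider the last state in its chain with $l\le l_0$. Suppose $\beta(c)\ne0$. Then $\beta(x)\ge1/(2l_0)$. Choose $r$ with $|\alpha-r\beta|<\beta/2$ at $x$. The identity $l(\alpha-r\beta)+(y+rl)\beta=1$ bounds the slope of $\alpha-r\beta$ by $3l_0$. This polynomial does not vanish at $c$, by parity, so its absolute value at $x$ exceeds $1/(l_0+1)$. Thus a successor exists and has $l'\le1/\alpha'(x)<l_0+1$, a contradiction. The claim follows.

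Write each product in \eqref{chain} as an integral over a rectangle. Fix $(s,t)$, and put $\delta=\eps(x-c)$, so that $\beta=l\delta$ and $\alpha=1/l-y\delta$. A state contributes only if $l<1/v$ and $0<\delta\le2$. Its contribution is $\eps(N_1-N_2)$, where
\[
N_1=\#\{i\ge0:\alpha-i\beta>s,\ \alpha-(i+1)\beta>t\}=\frac{1/l-v}{l\delta}+O(1),
\]
and $N_2\in\{0,1\}$ accounts for a last term with negative second index. As a function of $\delta$, $N_1$ is monotone. On $[\eta,2]$, $N_2$ is the indicator of $O(1/\eta)$ intervals. Therefore $g=N_1-N_2-(1/l-v)/(l\delta)$ is bounded and has variation $O(1/\eta)$ on $[\eta,2]$.

Let $x_j=(x+2j)/p$. The distribution relation for the cotangent gives $pE_x=\sum_{j\bmod p}E_{x_j}$. We sum over $j$ and over the translates of a state by $2\Z$, and divide by $p$. Taking $\eta=p^{-1/2}$, we see that $g$ contributes $\frac\eps2\int_0^2g+O(p^{-1/2})$. The singular terms for the two signs $\eps$ together contribute
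\[
\frac{1/l-v}l\cdot\frac\pi2\cot\frac{\pi(x-pc)}2+O(1/p).
\]
The sum of these cotangents over the cusps of denominator $l$, modulo $2$, is $\sum_{n\mid l}\mu(l/n)\,n\cot(\pi nx/2)$. Since $i\Res_{u=\pi in/2}E_x=\cot(\pi nx/2)$, the singular terms add up to $\psi_{E_x}(v)$. There are $O(v^{-2})$ contributing states modulo $2\Z$, which gives the error term. The integrals of $g$ do not depend on $x$. We remove them by subtracting the same representation of $E_1=0$.
\end{proof}

\begin{lemma}\label{descent}
Let $4\le w\le2k$ and $\gamma=\pm\br{E/u^w}$, where $E$ is the function $E^\pm_{a,b}$ of parity $(-1)^w$ and $0<a,b\le A$. There is a positive integer $Q\le\poly(A)$ such that $Q\gamma=x+y$, where $\df(x)\le Q/A$ and $y$ is a sum of $\poly(A)$ basic values of height $\poly(A)$ and weights in $[4,w-1]$. In this lemma the exponents in $\poly$ may depend on $w$.
\end{lemma}

\begin{proof}
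Let $w=4$, and put $\Delta_i=T_i-T_{i-1}$. Lemma~\ref{kernel} and \eqref{scale} give
\[
p^4\gamma=\mp\sum_{i,j\le ap}K_{ij}\br{\Delta_i\Delta_j/u^4}.
\]
The brackets lie in $\CC$, and those with $\max(i,j)=m$ sum to $(m^3-(m-1)^3)\ee$. Up to $O(a^2p^{5/2}/m^2)$, the integer $K_{ij}$ depends only on $m$. Hence $p^4\gamma$ is an integer multiple of $\ee$ plus $O_\CC(a^3p^{7/2})$. Take $Q=p^4$ with $p=\poly(A)$ large enough.

For $w=5$ put $Y=T_{a+b}S_a$, and for $w\ge6$ put $Y=H_{a,b}T_aS_a^{w-6}$. At the zeros of $\cosh(au)$ we have $T_{a+b}=C_b$ and $(\Res S_a)^2=-a^{-2}$. So there is $\lambda\in\Q$ of height $\poly(A)$ such that the polar terms of order $w-3$ of $E^{(w-4)}$ and $\lambda YT_a$ agree there. Let $\eps<1$ be a power of $1/2$. The poles of $T_{a\pm\eps}$ are disjoint from those of $YT_a$. Thus, for either sign,
\[
R=E^{(w-4)}-\lambda Y(T_a-T_{a\pm\eps})
\]
has poles of order at most $w-4$. Now $\gamma$ is a fixed rational multiple of $\br{E^{(w-4)}/u^4}$. Let $y$ be the contribution of $R$ to $Q\gamma$, to which Lemma~\ref{expand} applies. As in \cite[Section 3.3]{GT2}, choose the sign that makes the other contribution $x$ nonnegative. Choose $Q$ to clear the denominators, including that of the dilation by $1/\eps$. Lemma~\ref{measures}(i) gives $x\in\CC$ and $x\le Q\eps\poly(A)$. Take $1/\eps=\poly(A)$ large enough.
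\end{proof}

\begin{proposition}\label{soft}
For every basic value $\beta$ of weight at most $2k$ and every $\eta>0$, there is an integer $Q\ge1$ with $\df(\pm Q\beta)\le\eta Q$.
\end{proposition}

\begin{proof}
The numbers with this property form a $\Q$-vector space. Use Lemmas~\ref{span} and~\ref{descent}, with $A$ large, and induction on the weight.
\end{proof}

\section{Passing to the full lattice}\label{s4}

In this section $X$ is a product of blocks $S_a$ and of $n$ pairs $T_a/(au)$, with exponents at most $A$.

\begin{lemma}\label{upper}
The numbers in Lemma~\ref{measures}\textup{(i)} are $O_\CC(\poly(A))$ if $2\le n\le6$ and $a,b\le A$. So is the number in Lemma~\ref{measures}\textup{(ii)} if $3\le n\le7$.
\end{lemma}

\begin{proof}
These numbers lie in $\CC$, so it suffices to bound a positive integer multiple from above. We may therefore drop the factors $1/a$ and make the exponents even. The identity $C_1T_a=H_{a,1}+1$ reduces (ii) to (i). Below, $\preceq$ is applied to some of the factors of an integrand, the others being fixed. Clearly $T_a\preceq T_{a'}$ for $a\le a'$.

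Following \cite[Section 3.2]{GT2}, we use
\[
S_bT_{b/2}=T_b-T_{b/2},\qquad S_cT_b=S_bT_c+(S_b+S_c)T_{(b-c)/2}.
\]
They give $S_cT_b\preceq2T_b+S_cT_{(b-c)/2}$ for even $b\ge2c$ and even $c$. By iteration,
\begin{equation}\label{removeS}
S_cT_b\preceq(2j+3)T_b\qquad\text{for }b=(3\cdot2^j-1)c,\ j\ge0.
\end{equation}
So each block $S_c$ can be removed at the cost of a factor $O(\log A)$, keeping the exponents $O(A)$. If $H_{a,b}$ is absent, we are left with $L^{n+1}\br{T^n/u^{n+2}}$, where $L\ll A$. The last bracket is $O_\CC(1)$ by Lemma~\ref{expand} and Proposition~\ref{soft}. If $H_{a,b}$ is present, enlarge two exponents to $L$ and $2L$. The identities $T_LT_{2L}=1-S_{2L}$ and $H_{a,b}=a-1-\sum_{i\le a}T_{ib}T_{(i-1)b}$ then return us to the first case.
\end{proof}

\begin{lemma}\label{saturate}
Let $X$ have $d\le2k-1$ variables, with $3\le n\le7$. Assume the following.
\begin{itemize}
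\item[$(*)$] If $A'\ge A$ and $E=E^-_{a,b}(\lambda u)$ with $a,b,\lambda$ of height at most $A'$, then $Q\br{EX/u}=O_\CC(\poly(A'))$ for some positive integer $Q\le\poly(A')$.
\end{itemize}
Then $4\br{B^-_{x,c}X/u}=O_\CC(\poly(A))$ for all integers $0\le x\le c\le A$. Condition $(*)$ holds if $d\le2k-2$ and two of the pairs are equal.
\end{lemma}

\begin{proof}
We begin with the last assertion. Reduce $b$ modulo $2a$ and apply \eqref{stepO}, repeatedly. This writes $E^-_{a,b}$ as a signed sum of at most $2a$ products $T_\alpha S_\beta$. Replace the square $T_{a'}^2$ in $X$ by $1-S_{a'}^2$, dilate, and use Lemma~\ref{upper}.

\emph{Step 1: the polynomials.} Put $D=4c$ and $\rho=e^{t/c}$, so that $\rho^D$ is a rational function over $\Q$. Let $P>D$ be a prime of size $\poly(A)$, chosen below, and let $M=2DP$. The index $m$ runs over the positive integers $m\le\sqrt P$ prime to $D$. For $\xi\in\mu_M$ put
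\[
v_{\xi,m}(z)=\frac{1+\xi z^m}{1-\xi z^m},\qquad\ell_m(\xi)=\E\log|v_{\xi,m}(\rho)|.
\]
By Lemma~\ref{measures}(iii), it suffices to show that $4\ell_m(\xi)=O_\CC(\poly(A))$ for all $m$ and $\xi$.

Let $V=U(z)/U(-z)$ be a product of $\poly(A)$ functions $v_{\xi,m}^{\pm1}$, where $U$ is the product of their numerators. Multiply together the factors $U^\sigma(\omega\rho)+yU^\sigma(-\omega\rho)$ for $\sigma\in(\Z/M\Z)^\times$ and $\omega\in\mu_D$. After clearing a denominator of measure zero, we obtain an integer polynomial in $d+1$ variables. Its measure is
\begin{equation}\label{mV}
\mathfrak m(V)=\frac12\sum_{\sigma,\omega}\E\bigl|\log|V^\sigma(\omega\rho)|\bigr|+O_\CC(\poly(A)).
\end{equation}
Indeed, Jensen's formula gives the second term as $\sum_{\sigma,\omega}\E\log|U^\sigma(\omega\rho)|$. This is a signed sum of $\poly(A)$ numbers $\E\log|1-\rho^{Dmj}|$ with $j\mid2P$. After a dilation they are bounded by Lemma~\ref{upper}.

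\emph{Step 2: prescribed signs.} For $|\eta|=1$, the function $L(\eta,\rho)=\log|(1+\eta\rho)/(1-\eta\rho)|$ is invariant under $\rho\mapsto1/\rho$, so we assume $\rho\le1$. It has the sign of $\re\eta$, and
\begin{equation}\label{Lbound}
\rho\,|\re\eta|\le|L(\eta,\rho)|\le2\rho/|\operatorname{Im}\eta|.
\end{equation}
Now let $\eta^D=-1$ and $\re\eta>0$. With $\bar m$ the inverse of $m$ modulo $M$, put
\[
W_\sigma(z)=\sum_m\frac{\mu(m)}m\sum_{\xi\in\mu_M\setminus\mu_D}\frac{2\re(\eta\xi^{-\bar m})}M\log|v^\sigma_{\xi,m}(z)|.
\]
Let $\eta_\sigma$ be $\eta$, $\bar\eta$ or $0$ according as $\sigma\equiv1$, $\sigma\equiv-1$ or neither, modulo $M$. We claim that
\begin{equation}\label{W}
W_\sigma(\omega\rho)=2\re(\eta_\sigma\omega)\rho+O(P^{-1/4}\rho).
\end{equation}
Expanding the logarithms gives $W_\sigma(z)=2\re\sum_m\mu(m)\sum_{j\text{ odd}}\gamma(\sigma mj)z^{mj}/(mj)$, where
\[
\gamma(r)=\eta_r-\tfrac DM\bigl(\eta\mathbf 1_{r\equiv1\,(D)}+\bar\eta\mathbf 1_{r\equiv-1\,(D)}\bigr).
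\]
For fixed $m$, the sequence $\gamma(\sigma mj)\omega^{mj}$, with $j$ odd, has period $M$. Its mean is zero because $\xi^\sigma\omega^m\ne\pm1$, and its absolute values sum to $O(1)$ over a period. By partial summation, the terms with $mj\ge M$ contribute $O(\rho\sqrt P/M)$. Among the other terms, the second part of $\gamma$ contributes $O(\rho\log^2M/P)$. The first part involves two exponents $N=mj$, each with coefficient $N^{-1}\sum_{m\mid N,\,m\le\sqrt P}\mu(m)$. This is $1$ for $N=1$, is $0$ for $1<N\le\sqrt P$, and is $O(N^{-1/2})$ otherwise. This proves \eqref{W}. Choose $P$ so that the error is at most $D^{-8}\rho$.

Let $\zeta=e^{\pi i/D}$ and consider
\[
D^{-3}L(\omega,\rho)+D^{-6}L(\zeta^\sigma\omega,\rho)+W_\sigma(\omega\rho).
\]
By \eqref{Lbound} its sign is independent of $\rho$. For $\sigma=\pm1$ it is the sign of $\re(\eta_\sigma\omega)$. For other $\sigma$ it is the sign of $\re\omega$ if $\omega\ne\pm i$, and of $\re(\zeta^\sigma\omega)$ if $\omega=\pm i$. The absolute value is at least $D^{-7}\rho$, and at least $D^{-3}L(1,\rho)/2$ when $\omega=\pm1$.

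Call $v_{\xi,m}$ \emph{allowed} if $\xi=1$ or $\xi\notin\mu_D$. In the first case it is singular only on the rays $\omega=\pm1$, and in the second on none. So the displayed function dominates $\log|v^\sigma(\omega\rho)|$, up to a factor $\poly(A)$, for every allowed $v$. Multiply its coefficients by a large integer of size $\poly(A)$ and round them to integers. We obtain $V_\eta$ as in Step 1 such that the logarithms of $|V_\eta|$ and of $|V_\eta v^{\pm1}|$, for every allowed $v$, have the signs just described.

Let $\omega_0\in\mu_D\setminus\{\pm1\}$. For two suitable neighbours $\eta,\eta'$, the sign patterns differ exactly at $(1,\pm\omega_0)$ and $(-1,\pm\bar\omega_0)$. By \eqref{mV}, for allowed $v=v_{\xi,m}$,
\[
\mathfrak m(V_\eta v^{\pm1})+\mathfrak m(V_{\eta'}v^{\mp1})
=\mathfrak m(V_\eta)+\mathfrak m(V_{\eta'})\pm4\ell_m(\xi\omega_0^m)+O_\CC(\poly(A)).
\]
Put $J=\sum_\eta\mathfrak m(V_\eta)\in\CC$. It follows that, for $\xi\ne\pm1$,
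\begin{equation}\label{Jbound}
\pm4\ell_m(\xi)\preceq N_0(J+\ee),\qquad N_0=\poly(A).
\end{equation}
The same holds for $\xi=\pm1$. To see this, dilate the identity $T_c=C_{1/2}(1-S_c)-2\sum_{0<x<c}B^-_{x,c}$ by $1/m$ and apply Lemma~\ref{upper}.

\emph{Step 3: eliminating $J$.} By \eqref{mV}, up to $O_\CC(\poly(A))$, the number $2J$ is an integer combination of the $\ell_m(\xi)$ with coefficients $\poly(A)$. For fixed $m$ these correspond, under Lemma~\ref{measures}(iii), to a common dilate of the functions $B^-_{x,M/2}$ with $x$ even. Let $N\ge1$. Apply Lemma~\ref{span} to $8NJ$, separately for each $m$, and round to multiples of the integers $4Q$ supplied by $(*)$. The remainder is a combination of the $4\ell_m(\xi)$ with integer coefficients $\poly(A)$, uniformly in $N$. Thus \eqref{Jbound} gives
\[
8NJ\preceq N_1J+NN_1\ee,
\]
with $N_1=\poly(A)$ independent of $N$. Take $N=N_1$. Since $J\in\CC$, we get $J\preceq N_1^2\ee$, and \eqref{Jbound} finishes the proof.
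\end{proof}

In bounded weight we can now allow arbitrary denominators.

\begin{proposition}\label{low}
Let $\beta$ be a basic value of weight $w\le8$ and height at most $A$. Then
\[
\beta=O_\CC(\poly(A)),\qquad\df(N\beta)\le|N|/A+\poly(A)\quad(N\in\Z).
\]
The same holds for $\beta=\br{R/u^5}$ if $R$ is odd, has height at most $A$, and has poles of order at most $4$.
\end{proposition}

\begin{proof}
Write $\beta=\br{G/u^w}/n_0$ with $G=\pm B^\pm_{x,c}$. For $n\ge2$ put $m=2n-1$ and $\mathcal DG(u)=G(mu)$. If $T_n(u_0)=0$, then $mu_0\equiv-u_0$ modulo $2\pi i$. Hence $\mathcal D$ multiplies the Laurent coefficient of $(u-u_0)^j$ by $(-1)^{w+j}m^j$. Therefore
\[
\widetilde G=(m\mathcal D+(-1)^w)\prod_{j=0}^{w-2}\bigl(\mathcal D-(-1)^{w+j}m^j\bigr)G
\]
vanishes to order at least $w-1$ at all zeros of $T_n$. With $c'=cm^w$, the Laurent polynomial $2\cosh(c'u)\widetilde G\in\Z[e^{\pm u}]$ is then divisible by $(e^{nu}-e^{-nu})^{w-1}$. So $\widetilde G/T_n^{w-1}$ is a signed sum of $\poly(An)$ functions $B^-_{y,c'}$ with $y\in\Z$.

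By \eqref{scale}, each of the $w$ operators multiplies $\br{G/u^w}$ by an integer congruent to $\pm2$ modulo $2n$. Lemma~\ref{saturate} with $X=(T_n/nu)^{w-1}$, which has at most $14\le2k-2$ variables, now gives
\[
2^{w+2}\pi_nn_0\beta/n^{w-1}=O_\CC(\poly(An)),\qquad\pi_n\equiv\pm1\pmod n.
\]
For $n=2^{w+2}n_0$ and $n'=n|\pi_n|$, it follows that $\pi_n\beta$ and $\pi_{n'}\beta$ are $O_\CC(\poly(A))$. The integers $\pi_n,\pi_{n'}$ are coprime and of size $\poly(A)$. This proves the first estimate.

For the second we use induction on $w$. After a dilation by $2$, Lemma~\ref{span} gives $N\beta=\sum t_i\gamma_i$ with $\gamma_i=\pm\br{E_i/u^w}$, $t_i\ge0$ and $\sum t_i\le|N|\poly(A)$. Apply Lemma~\ref{descent} with a large $A'=\poly(A)$ to get $Q_i\gamma_i=x_i+y_i$, and round $t_i$ to $n_iQ_i$. The remainder is $O_\CC(\poly(A))$ by the first estimate, and $\df(\sum n_ix_i)\le|N|/2A$. The induction hypothesis, with a large $A''=\poly(A)$, gives $\df(\sum n_iy_i)\le|N|/2A+\poly(A)$. The last assertion follows from Lemma~\ref{expand}.
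\end{proof}

In weight $2k$ we shall exchange $E^+$ for a function $H_{a,b}$.

\begin{lemma}\label{match}
Let $E^\pm=E^\pm_{a,b}(\lambda u)$ with $a$ even and $a,b,\lambda>0$ of height at most $A$. There is $H=\lambda'H_{g,b'}(\lambda''u)$, with rational parameters of height $\poly(A)$, such that $E^+-H$ is regular at the zeros of $\cosh u$. The poles of $H$ are zeros of $\cosh(b'u)$, with $b'$ odd. For a suitable sign, $E^-T\pm HS$ has simple poles.
\end{lemma}

\begin{proof}
If $\cosh(a\lambda u)$ and $\cosh u$ have no common zero, take $H=0$. Otherwise $a\lambda=c/d$ with $c,d$ odd and coprime, and the common zeros are those of $\cosh(u/d)$. Write $b\lambda d=b_0/g$ in lowest terms; then $b_0$ is odd. Choose $b'\equiv b_0\pmod{2g}$ prime to $d$, and put $H=(b'/c)H_{g,b'}(u/gd)$. The assertions follow by comparing residues.
\end{proof}

For $0\le\theta\le1$ and $0\le j\le2k-6$, put $\Psi_j(\theta)=\br{B^+_{\theta,1}TS^j/u^5}$.

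\begin{proposition}\label{family}
Let $c\ge1$ and $|\theta|\le c$ be rational of height at most $A$. If $i+j\le2k-5$ and $R=B^\pm_{\theta,c}T^iS^j$ is odd, then $4\br{R/u^5}=O_\CC(\poly(A))$. Moreover, for odd $q$ and $0\le\theta\le1$, we have $(4/q)\Psi_j(\theta)=O_\CC(\poly(A))$.
\end{proposition}

\begin{proof}
We use induction on $i+j$, starting from Proposition~\ref{low} for $i+j\le3$. We may always assume $\theta\ge0$, so that $|\theta-1|\le c$. By \eqref{add} and $T^2=1-S^2$, we reduce to $i=4$ modulo $O(1)$ terms of lower degree with integer coefficients. Apply Lemma~\ref{saturate} to a dilate of $X=T^4S^j/u^4$, which has $j+8$ variables. Condition $(*)$ holds unless $j=2k-9$.

In that case take $E^-$ as in $(*)$, and let $G=E^-T\pm HS$ be given by Lemma~\ref{match}. Then
\[
E^-T^4S^{2k-9}=GT^3S^{2k-9}\mp HT^3S^{2k-8}.
\]
After clearing denominators, the first term is covered by Lemma~\ref{expand} and the induction hypothesis, and the second by Lemma~\ref{upper}. So $(*)$ holds here too. Only this last step increases the exponent in $\poly$, which is therefore absolute.

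For the second assertion, $\cosh(qu)$ is an odd integer polynomial in $\cosh u$ with linear coefficient $\pm q$. Hence
\[
S_qS^j=\pm S^{j+1}/q+\sum_{i=1}^jr_iS^i+U,\qquad r_i\in\Z[1/q].
\]
Here $U$ is a rational function of $\cosh u$ with simple poles, regular at $0$ and vanishing at $\infty$. Multiply by $4\cosh(\theta u)T$, and use the first assertion, Proposition~\ref{low}, and induction on $j$ for all odd $q$ at once.
\end{proof}

\section{Prescribing the multiplier}\label{s5}

For functions on $(0,\infty)$ we use the norm $\int_0^\infty|\psi(v)|\,v(1+v)\,dv$. Put $\|G\|=\|\psi_G\|$.

\begin{lemma}\label{flatten}
Let $j\le2k-7$. Let $G$ be a signed sum of at most $N$ functions $4B^+_{x,c}(u/D)$, with a common $D$ and integers $0\le x\le c$, $1\le D\le c\le A$. Then
\[
\br{GTS^j/u^5}=O_\CC\bigl(\|G\|+|G(0)|+N/A+\poly(A)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $x,c,D$ are even. Let $p$ be a power of two, and put $L=pD$ and $Q=pL^4$. Lemma~\ref{span} and rounding give $G=G(0)+G_0+G_1$ with $G_0=Q\sum n_iE_i(u/D)$. The coefficients of $G_1$ lie in $4\Z$ and have size $\poly(Ap)$. Proposition~\ref{family} disposes of $G(0)$ and $G_1$. Also $\|G_0\|\le\|G\|+\poly(Ap)$.

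By Lemma~\ref{kernel} and \eqref{scale},
\[
\br{G_0TS^j/u^5}=-\sum_{m,m'}K_{mm'}\br{\Delta_m\Delta_{m'}T_LS_L^j/u^5},\qquad K_{mm'}\in\Z.
\]
Regarded as a function on the cells of $L^{-1}\Z^2$, the array $K$ is supported on $v\le A$ and satisfies $L^4K=\psi_{G_0}(v)+O(N\poly(A)v^{-2}p^{-1/2})$. Each bracket on the right lies in $\CC$. By \eqref{removeS} it is $\preceq3^jI_{mm'}$, where
\[
I_{mm'}=\br{\Delta_m\Delta_{m'}T_{2L}/u^5}\ll L^2(1+v).
\]
Since $K$ is constant on cells, we may estimate sums over cells by integrals over $v\ge1/2L$. This gives
\[
\sum|K_{mm'}|I_{mm'}\ll\|G_0\|+N\poly(A)p^{-1/2}\log p.
\]
Choose $p=\poly(A)$ so that the last term is at most $N/A$. We have $\sum|K_{mm'}|\le N\poly(A)$. So Proposition~\ref{low}, with a large $A'=\poly(A)$, bounds the defect of $-\sum|K_{mm'}|I_{mm'}$ by $N/A+\poly(A)$. The lemma follows.
\end{proof}

We extend $G\mapsto\psi_G$ linearly to functions with double poles, sending $i(u-iy)^{-2}=\partial_y(u-iy)^{-1}$ to $i\partial_y\varphi_y$. Each summand of $\varphi_y$ is piecewise linear, and its $y$-derivative is a step function. Thus $y\mapsto\varphi_y$ has a locally Lipschitz derivative in our norm, and
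\begin{equation}\label{smooth}
\|\varphi_y\|+\|\partial_y\varphi_y\|+\operatorname{Lip}_y(\partial_y\varphi_y)\ll y^{-3}+y^{-6}.
\end{equation}

For a signed measure $\tau$ on $[0,1]$, let $|\tau|$ be its total variation. Let $|\tau|_*$ be the supremum of $|\int g\,d\tau|$ over the $1$-Lipschitz functions $g$ with $|g|\le1$.

\begin{proposition}\label{lip}
Let $q$ be odd, and let $\tau$ be supported on $[0,1]\cap A^{-1}\Z$, where $A\in\Z$, with masses in $(4/q)\Z$. For $0\le j\le2k-6$,
\[
\df\Bigl(\int\Psi_j\,d\tau\Bigr)\ll|\tau|_*+|\tau|/A+\poly(A).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{family} we may round the masses to $4\Z$. Put $F=\int B^+_{\theta,1}\,d\tau(\theta)$. The polar coefficients of $B^+_{\theta,1}$ and $B^+_{\theta,1}S$ at $u=iy$ are bounded, and their $\theta$-derivatives are $O(y)$. By \eqref{smooth},
\[
|F(0)|+\|F\|+\|FS\|\ll|\tau|_*.
\]
For $j\le2k-7$ we apply Lemma~\ref{flatten}.

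Let $j=2k-6$. Lemma~\ref{span} gives $F-F(0)=\sum t_iE_i$ with $\sum|t_i|\le|\tau|\poly(A)$. Here the $E_i$ are dilated by $1/2A$, so their poles are zeros of $\cosh u$. Let $H_i$ be given by Lemma~\ref{match}. For $\eps<1$ a power of $1/2$, put
\[
\Phi_i=H_i\sinh u\,(T-T_{1\mp\eps})=\pm H_iT\frac{\sinh(\eps u)}{\cosh((1\mp\eps)u)},
\]
choosing the sign so that $-t_i\Phi_i$ is a nonnegative multiple of $H_i\sinh u$ times a difference $T_a-T_b$ with $a>b$. Since $\sinh^2u=-1$ at the zeros of $\cosh u$, the function $E_iS+\Phi_i$ has simple poles. It vanishes at $0$.

We claim that $\|\Phi_i\|\le\eps\poly(A)$. The poles of $H_iT$ have order at most two and are $1/\poly(A)$ apart. Those of $S_{1\mp\eps}$ are simple and more than $1$ apart. So the poles of $\Phi_i$ fall into clusters of at most three, counted with multiplicity, separated from one another and from $0$ by $1/\poly(A)$. Near a cluster at height $y$, write $\Phi_i=g(u)/\prod_l(u-iy_l)$. By Cauchy's estimates, $g$ and its first two derivatives are at most $\eps y\poly(A)$ there. Up to a factor of modulus one, the cluster contributes to $\psi_{\Phi_i}$ the divided difference of $y\mapsto g(iy)\varphi_y$ at the $y_l$. Summing the bound \eqref{smooth} over the clusters proves the claim.

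By Lemma~\ref{expand}, choose $Q_i\le\poly(A/\eps)$, divisible by $4$, so that $Q_i(E_iS+\Phi_i)$ has the form required in Lemma~\ref{flatten}, with $D=2A/\eps$. Also let $Q_i$ clear the denominators when Lemma~\ref{measures}(i) is applied to
\[
\Phi_iTS^{2k-7}=H_iT^2(T-T_{1\mp\eps})S^{2k-8}.
\]
The resulting polynomial has $2k$ variables. Round $t_i$ to $n_iQ_i$, with remainder $F_1$, and put $G=\sum n_iQ_i(E_iS+\Phi_i)$. Then
\[
FS=(F(0)+F_1)S+G-\sum n_iQ_i\Phi_i.
\]
Multiply by $TS^{2k-7}/u^5$ and take brackets. The first term gives $O_\CC(|\tau|_*+\poly(A/\eps))$ by Proposition~\ref{family}. The last gives an element of $\CC$ of size at most $\eps|\tau|\poly(A)$. Finally $G(0)=0$ and
\[
\|G\|\ll|\tau|_*+\eps|\tau|\poly(A)+\poly(A/\eps).
\]
Take $1/\eps=\poly(A)$ large enough, and apply Lemma~\ref{flatten} to $G$ with a large $A'=\poly(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
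Let $a=f$ for odd $f$ and $a=f/2$ for even $f$. As in \cite[Section 2.2]{GT2}, put $\tilde\chi(m)=(-1)^{m-1}\chi(m)$. Then $\tilde\chi(m+a)=-\tilde\chi(m)$ and $\tilde\chi(a-m)=\tilde\chi(m)$, so
\[
Z(u)=\sum_{m\ge1}\tilde\chi(m)e^{-2mu}=\frac12\sum_{0<m<a}\tilde\chi(m)B^+_{a-2m,a}.
\]
The Mellin transform of $Z$ is $2^{-s}\Gamma(s)(1-2^{1-s}\chi(2))L(\chi,s)$, and its value at $s=1-2k$ is $-\br{Z/u^{2k}}$. Put $n=2k-5$ and $\Pi(\theta)=2^{-n}\br{(B^+_{\theta,1})^{(n)}/u^5}$. By \eqref{scale},
\begin{equation}\label{Lvalue}
r|L'(\chi,1-2k)|=N\int\Pi\,d\tau_\chi,\qquad N=\pm\frac{3ra^{2k-1}}{2(1-4^k\chi(2))}.
\end{equation}
Here $\tau_\chi$ is $\frac12\sum_{0<m<a}\tilde\chi(m)\delta_{|1-2m/a|}$ together with a mass at $\theta=1$ making the total zero. This mass is harmless since $\Pi(1)=0$. The masses of $\tau_\chi$ are integers, except that they are half-integers for $f=4$.

We first express $\Pi$ through the $\Psi_j$. Put $x=(1-\theta)/2$. Induction on the order of the derivative gives
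\[
\Bigl(-\frac12\frac d{du}\Bigr)^n\frac{e^{\theta u}}{\cosh u}=\sum_{j=0}^n\frac{j!}{2^j}c_j(x)(1-T)^j\frac{e^{\theta u}}{\cosh u},\qquad c_j\in\Z[x],\quad\deg c_j\le n-j.
\]
Take odd parts and use \eqref{add} and $T^2=1-S^2$. Then $\Pi(\theta)$ becomes a fixed integer combination of products of $j!2^{-j}c_j(x)$ with $\Psi_i(\theta')$ or $\br{B^-_{\theta',1}/u^5}$, where $i\le2k-6$ and $\theta'\in\{\theta,1-\theta\}$. Reflection and multiplication by a fixed polynomial are bounded for $|\cdot|_*$. Put $q'=q(16^k-1)$. Propositions~\ref{lip} and~\ref{low} give
\begin{equation}\label{final}
\df\Bigl(\int\Pi\,d\tau\Bigr)\ll|\tau|_*+|\tau|/A+\poly(A)
\end{equation}
for every $\tau$ supported on $A^{-1}\Z$ such that all the numbers $\tau(\{\theta\})\,j!2^{-j}c_j(x)$ lie in $(4/q')\Z$.

The measure $N\tau_\chi$ meets this condition. Indeed, $x\in a^{-1}\Z$ on its support, and
\[
Nj!2^{-j}c_j(x)=\pm\frac{3ra^4}{2(1-4^k\chi(2))}\cdot j!(a/2)^j\cdot a^{n-j}c_j(x).
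\]
The last factor is an integer. For even $a$, we have $24\mid3a^4/2$. For odd $a$, the denominator of $j!/2^j$ is a power of two at most $j+1$, so it divides $2^{\nu-3}$.

Next we approximate $\tau_\chi$ by a measure of bounded support. Let $W(\theta)=\tau_\chi([0,\theta])$. For odd $m$, the integral $\int\cos(\pi m\theta/2)\,d\tau_\chi$ equals $\pm\frac12\sum_{0<l<a}\tilde\chi(l)\sin(\pi ml/a)$. This is $O(\sqrt f)$ by the evaluation of Gauss sums. Hence the coefficients of $W$ in the orthogonal basis $\sin(\pi m\theta/2)$, $m$ odd, of $L^2[0,1]$ are $O(\sqrt f/m)$. Let $W_M$ be obtained by averaging $W$ on $M$ equal subintervals. Treating $m\le M$ and $m>M$ separately, we get $\|W\|_2\ll\sqrt f$ and $\|W-W_M\|_2\ll\sqrt{f/M}$.

By Proposition~\ref{soft} there is $Q$, depending only on $k$ and $M$ and divisible by $4(4M)^n$, with $\df(\pm Q\,\Pi(i/M))\le Q/M^2$ for $0\le i\le M$. Round the values of $NW_M$ toward zero to multiples of $Q$. The result is the distribution function of a measure $\tau'$ of total mass zero on $M^{-1}\Z$. It meets the condition for \eqref{final}, and
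\[
|\tau'|\ll M|N|\sqrt f,\qquad|N\tau_\chi-\tau'|_*\ll|N|\sqrt{f/M}+Q,\qquad
\df\Bigl(\int\Pi\,d\tau'\Bigr)\le\frac{|\tau'|}{M^2}.
\]
Apply \eqref{final} to $N\tau_\chi-\tau'$ with $A=aM^2$. By \eqref{Lvalue}, there is an absolute $C$ such that
\[
\df\bigl(r|L'(\chi,1-2k)|\bigr)\le c_1rf^{2k-1/2}M^{-1/2}+c_2f^C,
\]
where $c_1$ depends only on $k,q$, and $c_2$ only on $k,q,M$.

The functional equation gives $|L'(\chi,1-2k)|\gg f^{2k-1/2}$. Fix $M$, depending only on $k$ and $q$, so that the first term is at most $r|L'(\chi,1-2k)|/2\ee$. The second term obeys the same bound when $r\ge cf^{C+1/2-2k}$. By \eqref{criterion}, $r|L'(\chi,1-2k)|\in\CC$. This proves the theorem with $\kappa=C+1/2$.
\end{proof}

\end{document}
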